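\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\g{\mathfrak{g}}
\def\BB{{\cal B}}
\def\RR{{\cal R}}
\def\WW{{\cal W}}
\def\Vir{{\rm Vir}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Mat{{\rm Mat}}
\def\Res{{\rm Res}\,}
\def\tr{{\rm tr}\,}
\def\ad{{\rm ad}\,}
\def\pf{\noindent{\it Proof.~}}
\def\qed{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\begin{center}
{\Large\bf Classification of irreducible modules with a finite\\[2pt]
dimensional weight space over Lie algebras\\[4pt]
of Block type and of conformal type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
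\end{center}

\noindent{\small{\bf Abstract.}
Mathieu's classification of the irreducible quasifinite modules over the
Virasoro algebra has been extended, case by case, to many larger Lie algebras.
We prove it for every $\Z$-graded Lie algebra $\g$ of countable dimension which
has polynomial structure constants, is graded by the element $L_0$ of a Virasoro
subalgebra, and has solvable degree zero part $\g_0$. Quasifiniteness is not
needed: one finite dimensional weight space of nonzero weight forces an
irreducible module to be a highest weight module, a lowest weight module or a
module of the intermediate series. For arbitrary $\g_0$, the third alternative
becomes a uniformly bounded module almost all of whose weight spaces are
irreducible over $\g_0$. For the Block type Lie algebras $\BB(q)$, $q\ne0$, the
finite dimensional weight space may have any weight.}

\section{Introduction}

Among the Lie algebras descending from Block's construction \cite{B}, the
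algebras $\BB(q)$, $0\ne q\in\C$, are closely tied to the Virasoro algebra
$\Vir$. The algebra $\BB(q)$ has a basis $\{L_{n,i},c\,|\,n,i\in\Z,\ i\ge0\}$,
where $c$ is central and
\begin{equation}\label{block}
[L_{m,i},L_{n,j}]=\big(n(i+q)-m(j+q)\big)L_{m+n,i+j}
+\delta_{m+n,0}\delta_{i+j,0}\frac{m^3-m}{12}c.
\end{equation}
The elements $L_n=q^{-1}L_{n,0}$ generate a copy of $\Vir$.

Mathieu \cite{M} proved that an irreducible quasifinite $\Vir$-module is a highest
weight module, a lowest weight module or a module of the intermediate series (see
also \cite{MP}). Building on \cite{WT}, Su, Xia and Xu \cite{SXX2} proved the same
for $\BB=\BB(1)$. The case of general $q$ was begun in \cite{SXX1} and completed by
Chen, Guo and Zhao \cite{CGZ}. Separate proofs exist for the twisted
Heisenberg--Virasoro algebra \cite{LZ}, for $\WW_{1+\infty}$ and $\WW_\infty$
\cite{S,SX}, and for the loop and map Virasoro algebras \cite{GLZ,Sa}. Recent
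results of this kind include \cite{CDS,CCLS,MMZ}.

In another direction, Mazorchuk and Zhao \cite{MZ} showed that an irreducible weight
$\Vir$-module with one finite dimensional weight space is quasifinite. This extends
to some algebras with finite dimensional homogeneous components, see e.g.\ \cite{ShS}.
It is false for $\BB(q)$, whose irreducible highest weight modules are usually not
quasifinite \cite{SXX1}. So two questions remain. Does Mathieu's list survive without
quasifiniteness, and which property of the algebra is responsible for it? We answer
them in the following setting.

Let $\g=\oplus_{n\in\Z}\g_n$ be a graded complex Lie algebra of countable dimension.
A {\it field} is a sequence $a=(a_n)_{n\in\Z}$ with $a_n\in\g_n$. We put
$(\partial a)_n=-na_n$. We say that $\g$ is of {\it conformal type} if there is a
$\partial$-stable vector space $R$ of fields with the following properties.
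\begin{itemize}\parskip-2pt
\item[(C1)] $\g_n=\{a_n\,|\,a\in R\}$ for all $n$.
\item[(C2)] For $a,b\in R$ there are finitely many $c^j\in R$ such that
\begin{equation}\label{loc}
[a_m,b_{s-m}]=\sum_{j\ge0}m^jc^j_s\quad\mbox{for all }m,s\in\Z.
\end{equation}
\item[(C3)] $R$ contains a field $L$ such that $[L_0,x]=nx$ for $x\in\g_n$ and,
for some central element $C\in\g$ (possibly zero),
\[
[L_m,L_n]=(n-m)L_{m+n}+\delta_{m+n,0}\frac{m^3-m}{12}C.
\]
\end{itemize}
Conditions (C1) and (C2) say that the structure constants, including the central
terms, are polynomial in the degrees. They make $R$ a Lie conformal algebra
\cite{K}, with $[a_z b]=\sum_j z^jc^j$. No finiteness is imposed on $R$, and nothing
is assumed about the structure of $\g$ as a $\Vir$-module. Our main result is the
following. In it, $V_\mu=0$ is allowed.

\begin{theo}\label{main}
Let $\g$ be of conformal type, and let $V$ be an irreducible weight $\g$-module with
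weights in a coset $\Lambda\in\C/\Z$. Suppose that $\dim V_\mu<\infty$ for one nonzero
$\mu\in\Lambda$, and that $V$ is neither a highest nor a lowest weight module. Then:
\begin{itemize}\parskip-2pt
\item[\rm(1)] there is $N<\infty$ such that $\dim V_\lambda=N$ for all nonzero
$\lambda\in\Lambda$, and $\dim V_0\le N$;
\item[\rm(2)] $V_\lambda$ is an irreducible $\g_0$-module for all but finitely many
$\lambda\in\Lambda$.
\end{itemize}
\end{theo}

Lie's theorem then gives the following.

\begin{coro}\label{cor}
Let $\g$ be of conformal type with $\g_0$ solvable. An irreducible weight $\g$-module
with $\dim V_\mu<\infty$ for one nonzero $\mu\in\Lambda$ is a highest weight module,
a lowest weight module or a module of the intermediate series.
\end{coro}

The corollary applies to $\BB(q)$, to its analogues with $i\in\Z$, to
$\WW_{1+\infty}$ and $\WW_\infty$, and to the Heisenberg--Virasoro, loop and map
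Virasoro algebras, since all of them have abelian $\g_0$. To our knowledge the
theorem and the corollary are new in this generality even for quasifinite modules.
For the Block type algebras we also remove the condition $\mu\ne0$.

\begin{theo}\label{mainblock}
Let $q\ne0$, and let $V$ be an irreducible weight $\BB(q)$-module with weights in
$\Lambda$. If $\dim V_\mu<\infty$ for some $\mu\in\Lambda$, then $V$ is a highest
weight module, a lowest weight module or a module of the intermediate series.
\end{theo}

The hypothesis of Theorem \ref{mainblock} is necessary as well as sufficient, since
each of the three kinds of modules satisfies it. It cannot be omitted: $\Vir$ is a
quotient of $\BB(q)$, and it has irreducible modules all of whose weight spaces are
infinite dimensional \cite{Z}.

In Theorem \ref{main} the condition $\mu\ne0$ cannot be omitted either. Let
$D=t\frac{d}{dt}$, let $E$ have countably infinite dimension, and let $\g$ be spanned
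by the operators $t^nD\otimes1$ and $t^nD^j\otimes X$, where $j\ge1$ and $X$ is a
finitary matrix. Then $\g$ is of conformal type and $(\C[t^{\pm1}]/\C)\otimes E$ is
irreducible. Its zero weight space vanishes, and its other weight spaces are infinite
dimensional. We do not know whether $\mu=0$ can be allowed whenever $\g_0$ is abelian.
Our results do not cover superalgebras, twisted algebras such as that of \cite{CDS},
or algebras without a Virasoro subalgebra such as most of those in \cite{CCLS}.

Several ideas below are borrowed. The computations in Lemma \ref{mixed} are those of
\cite{MZ}, adapted to modules which need not be irreducible. Lemma \ref{assoc} starts
from the differentiators of Billig and Futorny \cite{BF}. Locality and conformal
models have been used for superconformal algebras in \cite{Bi,CLY,MMZ}. The spectral
projections in Case 1 of Proposition \ref{fibre} are in the spirit of the reductions to
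infinite matrices in \cite{KR,CCLS}. Case 2 combines Birkhoff's normal form, Adler's
trace \cite{A} and a reduction of the kind used by Moser \cite{Mo}. Step 2 of Section 4
is a variant of \cite[Lemma 3.1]{SXX2}.

\section{Preliminaries}

\begin{defi}\rm
A module $V$ over $\g$ or $\Vir$ is a {\it weight module} if
$V=\oplus_{\lambda}V_\lambda$, where $V_\lambda=\{v\,|\,L_0v=\lambda v\}$. We always
assume that the weights lie in one coset $\Lambda$, ordered like $\Z$. The module is
\begin{itemize}\parskip-3pt
\item {\it quasifinite} if all $V_\lambda$ are finite dimensional;
\item {\it uniformly bounded} if $\sup_\lambda\dim V_\lambda<\infty$;
\item of the {\it intermediate series} if $\dim V_\lambda\le1$ for all $\lambda$;
\item {\it bounded above} (or {\it below}) if its set of weights is.
\end{itemize}
An irreducible module which is bounded above (below) is called a {\it highest}
({\it lowest}) {\it weight module}.
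\end{defi}

Schur's lemma holds in countable dimension. Hence $C$ acts as a scalar on an
irreducible $\g$-module, and an irreducible $\Z$-graded module is a weight module.
The top weight space of a highest weight module is irreducible over $\g_0$, so it is
one dimensional when $\g_0$ is abelian. Thus for $\BB(q)$ our terminology agrees with
that of \cite{SXX2,CGZ}.

In the rest of this section all modules are weight $\Vir$-modules on which $C$ is a
scalar. Let $A_{\alpha,\beta}$ have the basis $\{x_\lambda\,|\,\lambda\in\alpha+\Z\}$
and the action $L_nx_\lambda=(\lambda+\beta n)x_{\lambda+n}$. Put
$S=A_{0,0}/\C x_0$. We use the following known results.

\begin{lemm}\label{known}
{\rm(1) \cite{M,MP}} A uniformly bounded module has finite length, and $C$ acts on it
as zero. Each nontrivial composition factor has dimension one at every nonzero weight
in $\Lambda$. It is a submodule of some $A_{\alpha,\beta}$ with $\beta\ne0$ and a
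quotient of some $A_{\alpha,\beta}$ with $\beta\ne1$. If $\Lambda=\Z$ and $0$ is not
one of its weights, it is isomorphic to $S$.

{\rm(2) \cite[Corollary 3.4]{BF}} For every $\ell$ there is $d$ such that the elements
\[
\Omega^{(d)}_{r,s}=\sum_{i=0}^d(-1)^i\binom di L_{r-i}L_{s+i},\quad r,s\in\Z,
\]
annihilate all uniformly bounded modules of length $\ell$.
\end{lemm}

In particular, $\Vir$ acts trivially on a uniformly bounded module which is bounded
above or below. By the PBW theorem, a finitely generated module which is bounded
above or below is quasifinite.

For a module $X$, define the submodules
\[
X^{\pm}=\{v\,|\,L_{\pm n}v=0\mbox{ for }n\gg0\},\qquad
X^0=\{v\,|\,L_nv=0\mbox{ for all }n\}.
\]
The automorphism $L_n\mapsto-L_{-n}$, $C\mapsto-C$ interchanges $X^+$ and $X^-$ and
changes the signs of the weights. So every statement below has a mirror image.

\begin{lemm}\label{smooth}
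{\rm(1)} If $\dim X_\mu<\infty$ for some $\mu\in\Lambda$, then $X^+$ is bounded above
and $(X/X^+)^+=0$.

{\rm(2)} If $X^+=0$ and $\lambda<\nu$, then $X_\lambda$ embeds in
$X_\nu\oplus X_{\nu+1}$.
\end{lemm}
\pf (1) Suppose that $p\ge0$ and $L_nX^+_\lambda=0$ for all $n\ge p$. For
$w\in X^+_{\lambda+1}$ and $n\ge p$ we have
\[
(n+1)L_{n-1}w=[L_{-1},L_n]w=L_{-1}L_nw.
\]
Descending induction on $n$ gives $L_nw=0$ for all $n\ge p-1$. Starting from the finite
dimensional space $X^+_\mu$, we find that $L_0X^+_\lambda=0$ for $\lambda\gg0$. So
$X^+$ is bounded above. The same holds for $(X/X^+)^+$. Its preimage in $X$ is
therefore bounded above, and so equals $X^+$.

(2) For $n\ge1$, the subalgebra generated by $L_n$ and $L_{n+1}$ contains all $L_j$
with $j\gg0$. Hence $v\mapsto(L_nv,L_{n+1}v)$ is injective. Take $n=\nu-\lambda$.
\qed

\begin{lemm}\label{mixed}
Suppose that $\mu\in\Lambda$, $\dim X_\mu<\infty$ and $X^+=X^-=X^0$.

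{\rm(1)} If $\mu\ne0$, then $X/X^0$ is uniformly bounded.

{\rm(2)} If $\mu=0$, then $X$ has a submodule $Y$ which is a direct sum of copies of
$S$ and is such that $X/Y$ is uniformly bounded.
\end{lemm}
\pf Let $v\in X_{\mu-1}$ and $w=L_2v$, and suppose that $L_1v=L_{-1}w=0$. Then
$L_1w=L_3v$ and $L_1^3w=6L_5v$, which gives $(L_1^3-6L_2L_1+6L_3)w=0$. Applying
$L_{-1}$, we get the first of the identities
\begin{equation}\label{mz}
(\mu-1)(L_1^2-2L_2)w=0,\qquad L_{-1}(L_1^2-2L_2)w=4\mu L_1w.
\end{equation}
The second follows directly from $L_{-1}w=0$ and $L_0w=(\mu+1)w$.

(1) By Lemma \ref{smooth}(1) we may pass to $X/X^0$ and assume $X^\pm=0$. By symmetry
we may also assume $\mu\ne1$. Then \eqref{mz} gives $L_1w=L_2w=0$. Hence $w=0$, and
then $v=0$. So $v\mapsto(L_1v,L_{-1}L_2v)$ embeds $X_{\mu-1}$ in $X_\mu\oplus X_\mu$.
Now apply Lemma \ref{smooth}(2) and its mirror image.

(2) The conditions $L_1v=L_{-1}w=L_1L_{-2}w=0$ define a subspace of finite codimension
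in $X_{-1}$. Let $v\ne0$ lie in it. Applying $L_{-2}$ to $(L_1^2-2L_2)w=0$ gives
\[
L_2u=0,\quad\mbox{where }u=L_{-2}w+(1-C/2)v.
\]
Also $L_1u=0$, so $u\in X^+_{-1}=0$. Thus $L_{-2}w\in\C v$.

Let $U_\pm$ be the unital algebra generated by $L_{\pm1},L_{\pm2}$, and put
$X'=U_-v+U_+w$. For $i=1,2$ we have
\[
L_iU_-v\subset U_-(\C v+\C L_1v+\C L_2v)\subset U_-v+\C w.
\]
Likewise $L_{-i}U_+w\subset U_+w+\C v$. So $X'$ is a submodule with $X'_0=0$ and
$X'_{-1}=\C v$. By (1) it is uniformly bounded, and so $X'\cong S$. Let $Y$ be the sum
of all these submodules. Then $(X/Y)_{-1}$ is finite dimensional.

Let $v'\in X$ be a weight vector with $L_nv'\in Y$ for all $n\ge p$, where $p\ge1$.
The algebra ${\rm span}\{L_n\,|\,n\ge p\}$ is finitely generated. So all these $L_nv'$
lie in a submodule $Y_1\subset Y$ of finite length. Put $X''=U(\Vir)v'+Y_1$. The cyclic
module $X''/Y_1$ is bounded above by Lemma \ref{smooth}(1). Hence $X''$ is quasifinite,
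and it is uniformly bounded by (1). It follows that $X''/Y_1$ is trivial. This proves
$(X/Y)^+=(X/Y)^0$, and by symmetry $(X/Y)^-=(X/Y)^0$. Since $X_0$ is finite
dimensional, (1) applied at the weight $-1$ shows that $X/Y$ is uniformly bounded.
\qed

\begin{lemm}\label{filt}
If $\dim X_\mu<\infty$ for some $\mu\in\Lambda$, then $X/X^+$ has a finite filtration
in which each factor is bounded below or is a direct sum of irreducible uniformly
bounded modules.
\end{lemm}
\pf Put $Z=X/X^+$ and $Z'=Z/Z^-$. By Lemma \ref{smooth}, $Z^+=0$, the module $Z^-$ is
bounded below, and $(Z')^-=0$. By Lemmas \ref{mixed} and \ref{known}, it suffices to
show that $(Z')^+=0$.

If not, $(Z')^+$ has a top weight. So there is a weight vector $v\in Z\setminus Z^-$
with $L_1v,L_2v\in Z^-$. These two vectors generate a quasifinite module
$Y_1\subset Z^-$. Put $Z''=U(\Vir)v$. Then $Z''/Y_1$ is cyclic and bounded above, so
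$Z''$ is quasifinite. By Lemma \ref{smooth}(2), $\dim Z''_\lambda$ is bounded as
$\lambda\to-\infty$. Hence $Z''/Y_1$ is uniformly bounded, and so it is trivial. The
image of $v$ therefore lies in $(Z')^-=0$, a contradiction.
\qed

\section{Proof of the main theorem}

Throughout this section $\g$ is of conformal type.

\subsection{Reduction to uniformly bounded modules}

\begin{lemm}\label{hom}
Let $P$ be a weight $\Vir$-module with $P=P^+=\sum_nL_nP$. Let $Z$ be a weight
$\Vir$-module which is bounded below, or irreducible and uniformly bounded. Then every
$\Vir$-homomorphism $\Phi:\g\otimes P\to Z$ is zero.
\end{lemm}
\pf Fix $a\in R$ and $v\in P_\nu$. By \eqref{loc}, for each $s$ the vector
\begin{equation}\label{ps}
p_s(m)=\Phi([L_m,a_{s-m}]\otimes v)
=L_m\Phi(a_{s-m}\otimes v)-\Phi(a_{s-m}\otimes L_mv)
\end{equation}
is polynomial in $m$. Choose $m_0$ such that $L_mv=0$ for $m\ge m_0$.

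Suppose first that $Z$ is bounded below. Both terms on the right vanish for $m\gg0$, so
$p_s=0$. Thus $\Phi(x\otimes\cdot):P\to Z$ is a $\Vir$-homomorphism for every $x\in\g$.
Its image lies in $Z^+\cap Z^-=Z^0$. As $P=\sum_nL_nP$, it is zero.

In the remaining case we may assume $Z\subset A_{\alpha,\beta}$ with $\beta\ne0$. Write
$\Phi(a_n\otimes v)=f(n)x_{\nu+n}$. By \eqref{ps}, the function
$\big(\nu+n+\beta(s-n)\big)f(n)$ agrees with a polynomial in $n$ for $n\le s-m_0$.
Subtracting the expressions for $s+1$ and $s$, we see that the same holds for
$\beta f(n)$. Since $s$ is arbitrary, $f$ is a polynomial on $\Z$. Now \eqref{ps} shows
that $\Phi(a_{s-m}\otimes L_mv)$ is polynomial in $m$. It vanishes for $m\ge m_0$, and
hence for all $m$. So $\Phi=0$.
\qed

\begin{prop}\label{tri}
Let $V$ be an irreducible weight $\g$-module with $\dim V_\mu<\infty$ for some
$\mu\in\Lambda$. If $V$ is neither a highest nor a lowest weight module, then
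$V^+=V^-=V^0$.
\end{prop}
\pf Put $P=\sum_nL_nV^+$. Each $L_n$ is a multiple of some $[L_i,L_j]$, so
$P=\sum_nL_nP$. The module $V^+/P$ is concentrated in weight zero. Hence $V/P$ has a
filtration as in Lemma \ref{filt}.

If the action map $\g\otimes P\to V/P$ were nonzero, it would induce a nonzero map to
one of the factors. This contradicts Lemma \ref{hom}. So $P$ is a $\g$-submodule. It
is bounded above, so $P\ne V$. Thus $P=0$, that is, $V^+=V^0$. The argument for $V^-$
is symmetric.
\qed

\subsection{Realization by matrix differential operators}

An {\it ideal} of $R$ is a $\partial$-stable subspace which contains the $c^j$ of
\eqref{loc} whenever it contains $b$. By skew-symmetry it also contains them whenever
it contains $a$. Let $R'$ be the ideal generated by $L$. Since $[L_0,a_s]=sa_s$, we
have $\partial R\subset R'$. Replacing $a$ by $\partial a$ in \eqref{loc} multiplies
both sides by $-m$. It follows that the $c^j$ lie in $R'$ for all $a,b\in R$.

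\begin{lemm}\label{assoc}
Let $V$ be a $\g$-module annihilated by all $\Omega^{(d)}_{r,s}$ for some $d$, and let
$a,b\in R'$. Then $m\mapsto a_mb_{s-m}\in\End\,V$ is a polynomial whose degree is
bounded independently of $s$.
\end{lemm}
\pf Call a pair $(a,b)$ in $R$ {\it good} if it has this property. The pair $(L,L)$ is
good. By \eqref{loc}, $(a,b)$ is good if and only if $(b,a)$ is. So it suffices to show
that, for fixed $b$, the fields $a$ with $(a,b)$ good form an ideal. Stability under
$\partial$ is clear.

Let $(a,b)$ be good, let $e\in R$, and write $[e_p,a_{u-p}]=\sum_jp^jc^j_u$. Fix $s$
and put $\varphi_j(u)=c^j_ub_{s-u}$. On $V$ we have
\[
[e_p,a_mb_{s-p-m}]=\sum_jp^j\varphi_j(p+m)+a_m[e_p,b_{s-p-m}].
\]
Let $\Delta_m$ and $\Delta_p$ be the difference operators in $m$ and $p$. For some $h$
independent of $s$, the left side is killed by $\Delta_m^h$ and the last term by
$\Delta_p^h$. So $\Delta_m^h\Delta_p^h$ kills $\sum_jp^j\varphi_j(p+m)$.

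Regard $p$ and $u=p+m$ as independent variables, and take the coefficient of $p^j$.
It shows that $\Delta_u^{2h}\varphi_j$ is a linear combination of translates of the
$\varphi_i$ with $i>j$. By descending induction, each $\varphi_j$ is a polynomial whose
degree is bounded independently of $s$.
\qed

Let ${\cal D}=\oplus_{n\in\Z}t^n\Mat_N(\C[k])$, with $f(k)t^n=t^nf(k+n)$. This is the
algebra of matrix differential operators on the circle.

\begin{prop}\label{real}
Let $V$ be as in Theorem \ref{main}. Then there are $N\ge1$ and injective maps
$\iota:V_\lambda\to\C^N$, bijective for $\lambda\ne0$, with the following property.
For each $a\in R$ there are $a(n,k)\in\Mat_N(\C[n,k])$ and $\chi(a)\in\C$, with
$\chi(R')=0$, such that
\[
\iota(a_nv)=\big(a(n,\lambda)+\delta_{n,0}\chi(a)\big)\iota(v)
\quad\mbox{for }v\in V_\lambda.
\]
\end{prop}
\pf By Proposition \ref{tri} and Lemma \ref{mixed}(1), $V/V^0$ is uniformly bounded.
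So all $V_\lambda$ with $0\ne\lambda\in\Lambda$ have the same dimension $N\ge1$. Let
$V'$ be the $\Vir$-submodule generated by these spaces and by a complement of $V^0$ in
$V_0$. Since
\[
\sum_{n\ne0}L_nV_{-n}=\sum_{n=\pm1,\pm2}L_nV_{-n},
\]
the module $V'$ is uniformly bounded. As $V=V'+V^0$, Lemma \ref{assoc} applies to $V$.

Let $V^*$ be the full dual of $V$, and define
\[
M=\{\psi\in V^*\,|\,n\mapsto\psi\circ a_n\mbox{ is polynomial for every }a\in R'\}.
\]
By \eqref{loc}, $M$ is stable under $\psi\mapsto\psi\circ x$ for all $x\in\g$. We make
it a $\C[k]$-module by setting $k\psi=\psi\circ L_0$.

{\it $M$ is nonzero.} Take $\lambda\ne0$ and $0\ne\varphi\in V_\lambda^*$, extended by
zero to $V$. Put $\psi=\sum_p\varphi\circ L_p$. For $v\in V_\nu$ we have
$\psi(a_nv)=\varphi(L_{\lambda-\nu-n}a_nv)$. So $\psi\in M$ by Lemma \ref{assoc}, and
$\psi|_{V_\lambda}=\lambda\varphi\ne0$.

{\it $M$ is torsion free.} If $\psi\in M$ and $k\psi=\lambda\psi$, then $\psi$ is
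supported on $V_\lambda$. For a weight vector $v$ and $a\in R'$, the polynomial
$\psi(a_nv)$ is nonzero for at most one $n$, and so it is zero. The vectors $a_nv$
span a nonzero submodule, that is, all of $V$. Hence $\psi=0$.

{\it $M$ is finitely generated, of rank at most $N$.} For a $\Vir$-module $X$, let
$M(X)$ consist of the $\psi\in X^*$ for which $\psi\circ L_n$ is polynomial in $n$.
Suppose that $X=A_{\alpha,\beta}$ with $\beta\ne1$ and $\psi\in M(X)$. Then
$\big(\lambda+\beta(\nu-\lambda)\big)\psi(x_\nu)$ is polynomial in $\nu$ for each
$\lambda$. Subtracting the expressions for $\lambda+1$ and $\lambda$ shows that
$\psi(x_\nu)$ is polynomial in $\nu$. So $M(X)$ embeds in $\C[k]$. If $X=\C$, then
$M(X)$ is one dimensional. For any $X'\subset X$, the sequence
\[
0\to M(X/X')\to M(X)\to M(X')
\]
is exact. By Lemma \ref{known}(1), $M(V')$ is therefore finitely generated of rank at
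most $N$. Finally, restriction embeds $M$ in $M(V')$, because its kernel is killed
by $k$.

Choose a $\C[k]$-basis $\psi_1,\dots,\psi_r$ of $M$, and put $\iota(v)=(\psi_i(v))_i$
for $v\in V_\lambda$. The vectors killed by $M$ form a proper submodule of $V$. So
$\iota$ is injective on each $V_\lambda$, and $r=N$.

For $x\in\g_n$ write $\psi_i\circ x=\sum_jx_{ij}(k)\psi_j$. Then
$\iota(xv)=x(\lambda)\iota(v)$ for $v\in V_\lambda$, and $\pi(x)=t^nx(k)$ defines a
homomorphism $\pi:\g\to{\cal D}$. For $a\in R'$, the definition of $M$ gives
$\pi(a_n)=t^na(n,k)$ with $a(n,k)$ polynomial. For general $a\in R$, we put
$a(n,k)=-(\partial a)(n,k)/n$. This is a polynomial because $(\partial a)_0=0$, and
$\pi(a_n)=t^na(n,k)$ for $n\ne0$.

It remains to consider $y=\pi(a_0)-a(0,k)$. Let $x\in\g$ be homogeneous. Both
$t^{-n}[\pi(a_n),\pi(x)]$ and $t^{-n}[t^na(n,k),\pi(x)]$ are polynomial in $n\in\Z$;
for the first, use \eqref{loc} with $c^j\in R'$. They agree for $n\ne0$, and hence for
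$n=0$. So $y$ commutes with $\pi(\g)$. The degree zero part of $U(\g)$ acts irreducibly
on each nonzero $V_\lambda$, so $y$ is a scalar polynomial in $k$. It commutes with
$\pi(L_1)\ne0$, so it is a constant $\chi(a)$.
\qed

\subsection{The action of the degree zero part}

We now work inside ${\cal D}$. For $a\in\Mat_N(\C[n,k])$ write $a_n=t^na(n,k)$.
A {\it word} is a nonempty product of such elements. Let $\RR$ be a
$\C[n]$-submodule of $\Mat_N(\C[n,k])$ with the following two properties.
\begin{itemize}\parskip-2pt
\item[(A)] For $a,b\in\RR$, the relation \eqref{loc} holds with finitely many
$c^j\in\RR$.
\item[(B)] There are words $w_1(k),\dots,w_{N^2}(k)$ of degree zero, with letters from
$\RR$, whose values at some $k=\lambda$ form a basis of $\Mat_N(\C)$.
\end{itemize}
The matrices $a(n,k)$ of Proposition \ref{real} form such an $\RR$. Indeed, (A) holds
because $\chi(R')=0$. Property (B) follows from Burnside's theorem, since for
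$\lambda\ne0$ the identity of $V_\lambda$ is a multiple of $L_0$.

\begin{prop}\label{fibre}
If $\RR$ satisfies {\rm(A)} and {\rm(B)}, then $\{a(0,\lambda)\,|\,a\in\RR\}$ acts
irreducibly on $\C^N$ for all but finitely many $\lambda\in\C$.
\end{prop}
\pf Put $G_n=\{a_n\,|\,a\in\RR\}$. We distinguish two cases.

\medskip\noindent{\bf Case 1}: {\it $\deg\tr x(k)^r>r$ for some $x\in G_0$ and some $r$.}

We show that $G_0$ specializes onto $\Mat_N(\C)$ at one value of $k$. It then does so
at all but finitely many values.

Let $E_\nu$, $\nu\in\C$, be copies of $\C^N$. For every {\it complex} $n$, let $a_n$ act
on $\oplus_\nu E_\nu$ by $a(n,\nu):E_\nu\to E_{\nu+n}$, and define $G_n$ as above. The
relations in (A) are polynomial identities. Hence $[G_m,G_n]\subset G_{m+n}$ for all
$m,n\in\C$.

Choose a countable algebraically closed field $F\subset\C$ over which $x$ and the
letters of the $w_i$ are defined. Let $\kappa$ be transcendental over $F$. Call an
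eigenvalue $\theta$ of $x(\kappa)$ {\it nonlinear} if $d\theta/d\kappa\notin F$. The
other eigenvalues lie in $F\kappa+F$, so a nonlinear eigenvalue exists by hypothesis.
Write $E_\kappa=Z\oplus Z'$, where $Z\ne0$ is the sum of the generalized eigenspaces for
the nonlinear eigenvalues and $Z'$ is the sum of the others. Let ${\rm pr}$ be the
projection onto $Z$. We need the following observation.
\begin{itemize}
\item[$(*)$] Let $K\supset F$ be an algebraically closed subfield of $\C$ with
$\kappa\notin K$, and let $c\in K\setminus F$. If $\theta$ is a nonlinear eigenvalue of
$x(\kappa)$ and $\theta'$ is any eigenvalue of $x(c+\kappa)$ or $x(c-\kappa)$, then
$\theta\pm\theta'\notin K$.
\end{itemize}
Otherwise, differentiating with respect to $\kappa$ over $K$ would show that
$d\theta/d\kappa$ is algebraic over $F(\kappa)$ and also over $F(c+\kappa)$ or
$F(c-\kappa)$. As $\kappa$ and $c$ are algebraically independent, it would lie in $F$.

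We also use the following principle. Suppose that $\ad x$ has disjoint spectra on two of
the finite dimensional spaces of linear maps below. By applying a polynomial in $\ad x$,
we can then keep the component of an element of $G_n$ in the first space and kill its
component in the second.

Let $\kappa,\xi,\nu$ be algebraically independent over $F$, and let $K$ be the algebraic
closure of $F(\xi,\nu)$. Take $u\in G_{\nu-\xi}$ and $v\in G_{\xi-\kappa}$. The
eigenvalues of $\ad x$ on $\Hom(E_\xi,E_\nu)$ lie in $K$. By $(*)$, those on
$\Hom(Z,E_{\kappa+\nu-\xi})$ do not. So some $u'\in G_{\nu-\xi}$ agrees with $u$ on
$E_\xi$ and kills $Z$. Therefore
\begin{equation}\label{comp1}
uv|_Z=[u',v]|_Z\in G_{\nu-\kappa}|_Z.
\end{equation}
Next take $u\in G_{\xi-\nu}$ and $v\in G_{\kappa-\xi}$. In the same way, some
$u'\in G_{\xi-\nu}$ agrees with $u$ on $E_\nu$ and satisfies ${\rm pr}\,u'=0$ on
$E_{\kappa-\xi+\nu}$. Therefore
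\begin{equation}\label{comp2}
{\rm pr}\,vu|_{E_\nu}={\rm pr}\,[v,u']|_{E_\nu}\in{\rm pr}\,G_{\kappa-\nu}|_{E_\nu}.
\end{equation}

Regard the common initial weight, the common final weight and all intermediate weights
of the words $w_i$ as independent variables. By (B), the determinant of these $N^2$
matrices is a nonzero polynomial over $F$. So at algebraically independent values the
words span $\Hom(E_\kappa,E_\nu)$, and likewise $\Hom(E_\nu,E_\kappa)$. Induction on
the length, using \eqref{comp1} and \eqref{comp2}, now gives
\[
G_{\nu-\kappa}|_Z=\Hom(Z,E_\nu),\qquad
{\rm pr}\,G_{\kappa-\nu}|_{E_\nu}=\Hom(E_\nu,Z).
\]

The spectra of $\ad x$ on $\Hom(E_\nu,Z)$ and $\Hom(E_\nu,Z')$ are disjoint, as one
sees by differentiating with respect to $\kappa$. So every linear map $E_\nu\to Z$ is
the restriction of some $v\in G_{\kappa-\nu}$. By $(*)$, the spectra on $\Hom(Z,E_\nu)$
and $\Hom(E_\nu,E_{2\nu-\kappa})$ are disjoint. So every linear map $Z\to E_\nu$ is the
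restriction of some $u\in G_{\nu-\kappa}$ which kills $E_\nu$. For such $u$ and $v$,
the element $[u,v]\in G_0$ acts on $E_\nu$ as $uv$. These products span $\End\,E_\nu$,
which settles Case 1.

\medskip\noindent{\bf Case 2}: {\it $\deg\tr x(k)^r\le r$ for all $x\in G_0$ and all $r$.}

We show that $\RR$ is finitely generated over $\C[n]$, and then use the theory of finite
conformal algebras. From now on all indices are integers.

Let ${\cal K}=\bigcup_{e\ge1}\C((k^{-1/e}))$ and
$\Psi=\oplus_nt^n\Mat_N({\cal K})\supset{\cal D}$. For $f=\sum_nt^nf_n\in\Psi$, let
$\Res f$ be the coefficient of $k^{-1}$ in $\tr f_0$. This coefficient is invariant
under $k\mapsto k+n$, so $\Res$ vanishes on commutators.

\smallskip{\it Step 1. For $y\in G=\oplus_{n\in\Z}G_n$ and every integer $s\ge2$, we have}
\begin{equation}\label{res}
\Res(k+\varepsilon y)^{-s}=0\quad\mbox{in }\C[[\varepsilon]].
\end{equation}
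Indeed, $\ad k$ acts on $G_n$ as multiplication by $n$. So successive conjugations by
elements $\exp(\varepsilon^jy_j)$ with $y_j\in G$ transform $k+\varepsilon y$ into $k+h$
with $h\in\varepsilon G_0[[\varepsilon]]$. We have
\[
\tr(k+h)^{-s}=\sum_{r\ge0}\binom{-s}{r}k^{-s-r}\,\tr h^r.
\]
By the hypothesis and polarization, every coefficient of $\tr h^r$ has degree at most
$r$ in $k$. So no term $k^{-1}$ occurs, and \eqref{res} follows.

\smallskip For $T\in{\rm GL}_N({\cal K})$ put $a^T(n,k)=T(k+n)^{-1}a(n,k)T(k)$. Then
$T^{-1}a_nT=t^na^T(n,k)$, and $a^T$ is a series in decreasing powers of $k$ with
coefficients in $\Mat_N(\C[n])$. Call its degree in $k$ the {\it $T$-order} of $a$. If
the order is at most $\rho$, let $\sigma_\rho(a)(n)$ be the coefficient of $k^\rho$.

\smallskip{\it Step 2. Fix $T$. The matrices $\sigma_\rho(a)(n)$, where $1<\rho\in\Q$,
$n\in\Z$ and $a\in\RR$ has $T$-order at most $\rho$, generate a nilpotent associative
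algebra.}

Write $\sigma=\sigma_\rho(a)$, fix $n\ne0$, and put $A=\sigma(n)$. Choose $e\ge1$ with
$e\rho\in\Z$, and let $r\ge2$ be a multiple of $e$. Apply \eqref{res} with
\[
y=a_n+a_{(1-r)n},\qquad s=r(\rho-1)+1,
\]
after conjugating by $T$, which preserves $k$ and $\Res$. The coefficient of
$\varepsilon^r$ in $(k+\varepsilon T^{-1}yT)^{-s}$ has degree at most $r\rho-r-s=-1$ in
$k$. Its coefficient of $k^{-1}$ is
\[
\binom{-s}{r}\big(t^nA+t^{(1-r)n}\sigma((1-r)n)\big)^r.
\]
The terms of degree zero in $t$ are those in which the second summand occurs exactly
once. Hence $\tr\big(A^{r-1}\sigma((1-r)n)\big)=0$.

Write $A=A_1\oplus A_2$ with $A_1$ invertible and $A_2$ nilpotent, and put
\[
f(r)=\tr\big((A_1^{r-1}\oplus0)\,\sigma((1-r)n)\big),\quad r\in e\Z.
\]
This is an exponential polynomial with nonzero bases. It vanishes for large $r$, and
hence identically. But $f(0)$ is the size of $A_1$. So $A$ is nilpotent. Since $\sigma$
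is polynomial, $\sigma(0)$ is nilpotent too.

The set of matrices under consideration is closed under commutators. Indeed, given $a,b$
and $m$, property (A) yields $c\in\RR$ with $c_j=[a_m,b_{j-m}]$ for all $j$, and then
\[
[\sigma_\rho(a)(m),\sigma_{\rho'}(b)(n)]=\sigma_{\rho+\rho'}(c)(m+n).
\]
By Jacobson's form of Engel's theorem \cite[Ch.~II]{J}, a set of nilpotent matrices
closed under commutators generates a nilpotent associative algebra.

\smallskip{\it Step 3. For every finite $\Sigma\subset\RR$ there is $T$ such that all
elements of $\Sigma$ have $T$-order at most $1$.}

For $T_0\in{\rm GL}_N(\C(k))$, let $d_{ij}\in\Z\cup\{-\infty\}$ be the largest degree in
$k$ of the $(i,j)$ entry of $a^{T_0}$, for $a\in\Sigma$. Let $\rho(T_0)$ be the largest
of the cycle means
\[
(d_{i_1i_2}+d_{i_2i_3}+\dots+d_{i_li_1})/l,
\]
taken over distinct indices $i_1,\dots,i_l$. It lies in $\frac1{N!}\Z\cup\{-\infty\}$.
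For rational $\rho\ge\rho(T_0)$ there are $s_i\in\Q$ with $d_{ij}+s_j-s_i\le\rho$: take
for $s_i$ the largest sum of the numbers $d_{i'j'}-\rho$ along a path, possibly empty,
starting at $i$. Put $H={\rm diag}(k^{s_i})$. Then $\Sigma$ has $T_0H$-order at most
$\rho$. So it suffices to find $T_0$ with $\rho(T_0)\le1$.

Suppose that there is none. Choose $T_0$ with $\rho=\rho(T_0)>1$ minimal, and take
$T=T_0H$. Grade $\C^N$ by $\Q/\Z$, giving the $i$-th basis vector the degree $s_i$. The
matrices $\sigma_\rho(a)(n)$, $a\in\Sigma$, are homogeneous. By Step 2, a
degree-preserving change of basis $Q\in{\rm GL}_N(\C)$ makes them all strictly
triangular for some total order on the indices. The entries $Q_{ij}k^{s_i-s_j}$ of
$HQH^{-1}$ have integer exponents. So $T_1=T_0HQH^{-1}$ lies in ${\rm GL}_N(\C(k))$, and
$T_1H=TQ$. For $T_1$ we still have $d_{ij}+s_j-s_i\le\rho$, with equality only if $i$
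strictly precedes $j$. Every cycle thus has mean less than $\rho$. This contradicts
minimality.

\smallskip{\it Step 4. $\RR$ is finitely generated over $\C[n]$.}

By Step 3, the trace of a word of degree zero has degree in $k$ at most the length of
the word. Lower the index of the leftmost letter of $w_i$ by $n$, and write the resulting
word as $w_i^{(n)}$. Then $w_i^{(n)}a_n=W_i(n,k)a(n,k)$ for all $a\in\RR$, where $W_i$ is
a polynomial matrix independent of $a$ and $W_i(0,k)=w_i(k)$. By (B), the $W_i$ form a
basis of $\Mat_N(\C(n,k))$. The degrees in $k$ of the traces $\tr(W_ia)$ are bounded
independently of $a$. By Cramer's rule, the degrees in $k$ of the entries of $a$ are
bounded too. Since $\C[n]$ is Noetherian, the claim follows.

\smallskip{\it Step 5. Conclusion.}

We may assume $N>1$. With $\partial=-n$, $\RR$ is a finite Lie conformal algebra. It
acts on $\C[\partial]^N$ by
\[
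(a_zu)(\partial)=a(z,-\partial-z)u(\partial+z).
\]
Let $M'$ be a nonzero conformal submodule, and put $M'(\nu)=\{u(-\nu)\,|\,u\in M'\}$.
Then $a(n,\nu)M'(\nu)\subset M'(\nu+n)$. So (B) gives $M'(\nu)=\C^N$ for almost all
$\nu$. Hence $\C[\partial]^N/M'$ is torsion, and $\RR$ acts trivially on it
\cite[Proposition 5]{K}. Thus the submodule $M_1$ spanned by the coefficients of all
$a_zu$ is contained in every nonzero submodule. It is therefore irreducible, faithful
and of rank $N$.

We now use the conformal Cartan--Jacobson theorem of D'Andrea and Kac \cite{DK},
together with the description of the irreducible modules in \cite{CK}. They give the
following statement. If a finite Lie conformal algebra has a faithful irreducible finite
module of rank greater than one, then it contains a current algebra
${\rm Cur}\,\mathfrak s$ with $\mathfrak s$ semisimple. Moreover, the module is
$\C[\partial]\otimes U$ for an irreducible $\mathfrak s$-module $U$, with $b_zu=bu$ for
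$b\in\mathfrak s$ and $u\in U$.

So $G_0$ acts irreducibly on every fibre $M_1/(\partial+\lambda)M_1$. For almost all
$\lambda$ this fibre is $\C^N$, with $a_0$ acting as $a(0,\lambda)$.
\qed

Proposition \ref{real} proves Theorem \ref{main}(1). Proposition \ref{fibre} proves
Theorem \ref{main}(2), because the scalars $\chi(a)$ do not affect irreducibility. If
$\g_0$ is solvable, then $N=1$ by Lie's theorem, which is Corollary \ref{cor}.

\section{Proof of Theorem \ref{mainblock}}

By \eqref{block}, $\g=\BB(q)$ is of conformal type and $\g_0$ is abelian. In view of
Corollary \ref{cor}, it remains to exclude the following situation: $\Lambda=\Z$,
$\dim V_0<\infty$, and $\dim V_\lambda=\infty$ for all $\lambda\ne0$. Assume that it
occurs. By Proposition \ref{tri} and Lemma \ref{mixed}(2), $V$ has a $\Vir$-submodule
$Y\ne0$ which is a direct sum of copies of $S$ and is such that $V/Y$ is uniformly
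bounded.

\smallskip{\it Step 1. Lemma \ref{assoc} applies to $V$.}

The submodules $Y'\subset Y$ with $Y/Y'\cong S$ have zero intersection. The modules
$V/Y'$ are uniformly bounded and all have the same length. By Lemma \ref{known}(2),
there is one $d$ such that the $\Omega^{(d)}_{r,s}$ annihilate all of them, and hence
annihilate $V$.

\smallskip{\it Step 2. The space $T_i={\rm span}\{L_{n,i}\,|\,n\in\Z\}$ annihilates $V$
for $i\gg0$.}

For $i\ge1$ we have $T_i\cong A_{0,\beta_i}$ with $\beta_i=-1-i/q$. This module is
irreducible for $i\gg0$. The $\Vir$-module $V$ has a finite filtration whose factors are
direct sums of members of a finite set of irreducible uniformly bounded modules. If
$T_iV\ne0$, then passing to suitable factors gives a nonzero homomorphism
$T_i\to\Hom(S_1,S_2)$ for two members $S_1,S_2$ of that set. So it suffices to show
that, for fixed $S_1$ and $S_2$, only finitely many $T_i$ embed in $\Hom(S_1,S_2)$.

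Let $\xi_i$ be the image of $L_{1,i}$ under such an embedding, and put
$\gamma_i=\beta_i(1-\beta_i)$. For the adjoint action we have
$L_{-n}L_n\xi_i=(1+n+\gamma_in^2)\xi_i$. Hence $\xi_i$ is a solution of degree one of
\begin{equation}\label{cas}
(L_{-2}L_2-4L_{-1}L_1+5)\xi=0.
\end{equation}
A map $\xi$ of degree one is given by scalars
$c_\lambda:(S_1)_\lambda\to(S_2)_{\lambda+1}$. If $S_1$ or $S_2$ is trivial, there is at
most one such scalar. Otherwise, \eqref{cas} is a linear recurrence in
$c_{\lambda-2},\dots,c_{\lambda+2}$. Its two extreme coefficients are, up to sign,
products of matrix coefficients of $L_2$ and $L_{-2}$, and these are nonzero for
$|\lambda|\gg0$. In both cases the space of solutions is finite dimensional. The $\xi_i$
are eigenvectors of $L_{-1}L_1$ with eigenvalues $2+\gamma_i$, and each value occurs for
at most two $i$. So there are only finitely many such $i$.

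\smallskip{\it Step 3. A commutative ideal.}

Suppose that all $L_{n,i}$ with $n\ne0$ and $i\ge1$ annihilate $V$. Then the $L_{0,i}$
with $i\ge1$ commute with the action, and so are scalars. Thus $V$ is irreducible over
$\Vir$ and $V\cong S$, which is impossible. By Step 2, there is therefore a largest
$j\ge1$ such that $L_{n,j}V\ne0$ for some $n\ne0$. Put $x_n=L_{n,j}$.

For $l\ge1$ we have
\[
[L_{-n,l},x_n]=n(j+l+2q)L_{0,j+l}=[L_{-n,0},L_{n,j+l}],
\]
and this acts as zero on $V$. It follows that the $x_n$ commute on $V$ with all $L_{m,l}$
with $l\ge1$. In particular they commute with each other. Furthermore,
\[
[L_{m,0},x_{s-m}]=\big(sq-m(j+2q)\big)x_s.
\]
Put $y=x$ if $j+2q\ne0$, and $y=\partial x$ otherwise. In both cases $y\in R'$, and the
operators $y_n$ span a nonzero commutative ideal $I$ in the image of $\BB(q)$ in
$\End\,V$.

Since $(\ad y_n)^2=0$ on that image, the vectors killed by some power of $y_n$ form a
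submodule. For $n\ne0$ this submodule is nonzero, because $y_n:V_{-n}\to V_0$ is not
injective. So $y_n$ is locally nilpotent for $n\ne0$.

By Step 1 there is $h$ such that $m\mapsto y_{s-m}y_m$ is a polynomial of degree less
than $h$ for all $s$. Choose $v\ne0$ killed by the commuting locally nilpotent operators
$y_1,\dots,y_h$. The polynomial $y_{s-m}y_mv$ vanishes at $m=1,\dots,h$, and hence
identically. Thus $I(Iv)=0$, so some nonzero vector is killed by $I$. The vectors killed
by $I$ form a submodule, and therefore $IV=0$. This contradiction proves Theorem
\ref{mainblock}.
\qed

\end{document}
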